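\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\qed}{\hfill $\Box$\medskip}
\newcommand{\heading}[1]{\bigskip\begin{center}{\large #1}\end{center}}
\newcommand{\subhead}[2]{\medskip\noindent{\bf #1}\ #2\medskip}
\newcommand{\stmt}[1]{\medskip\noindent{\bf #1}}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\CH}{\operatorname{CH}}

\begin{document}

\title{Curves of small genus on the generic elliptic surface\\
in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $k$ be an algebraically closed field of any characteristic,
and let $E$ be a generic elliptic curve of height $d \geq 3$ over $k(t)$.
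We ask for the least genus of a finite extension of $k(t)$
over which $E$ acquires a non-zero point,
the point of order two being disregarded in characteristic two.
We prove that the answer is $d-2$.
In particular, Ulmer's theorem on rational curves on very general
complex elliptic surfaces holds in every odd characteristic,
and holds in characteristic two with exactly one additional curve.
\end{abstract}

\heading{1. Introduction}

Let $k$ be an algebraically closed field of characteristic $p \geq 0$,
and let $k_0 \subset k$ be the algebraic closure of the prime field.
For a tuple $a = (a_1,a_2,a_3,a_4,a_6)$, put
\[ W_a(x,y) = y^2 + a_1xy + a_3y - x^3 - a_2x^2 - a_4x - a_6. \]
Finite extensions of fields are allowed to be inseparable.

Fix an integer $d \geq 3$ and polynomials $a_i \in k[t]$ of degree $id$
whose coefficients are algebraically independent over $k_0$.
We call $E : W_a = 0$ a {\em generic elliptic curve of height $d$}
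over $k(t)$.
If $k$ is uncountable, a very general tuple has this property.
The associated elliptic surface $S \to \PP^1$ has geometric genus $d-1$.
Call a point of $E$ {\em trivial} if it is the origin,
or if $p=2$ and it has order two.
The latter point has $x = a_3/a_1$
and is defined over the rational field $k(t^{1/2})$.

For $k = \CC$, Ulmer \cite{U} proved that $E(L) = 0$
for every finite extension $L$ of $\CC(t)$ of genus zero.
Equivalently, the only rational curves on $S$ are the zero section
and the components of the singular fibers.
In characteristic zero, lower bounds for the genus of curves
on a generic variety are usually found by differentiating the curve
with respect to the moduli of the variety, as in \cite{C} and \cite{X}.
In characteristic $p$ the curve may depend inseparably on the moduli,
and this method breaks down.

Our purpose is to settle the problem in every characteristic
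and for every genus.

\stmt{Theorem.}
{\em The least genus of a finite extension $L$ of $k(t)$
such that $E(L)$ contains a non-trivial point is $d-2$.}
\medskip

A horizontal integral curve on $S$ gives a point of $E$
over its function field. Hence we obtain the following.

\stmt{Corollary.}
{\em An integral curve on $S$ of geometric genus less than $d-2$
is contained in a fiber, or is the zero section,
or, when $p=2$, is the curve of points of order two.
In particular $S$ contains only finitely many rational curves.}
\medskip

To our knowledge, the theorem is new for $p>0$ already in genus zero,
and the exact value $d-2$ has not been recorded over $\CC$ either.

We view $S$ as the restriction to a line of an elliptic
Calabi-Yau variety $Y$ over $\PP^{d-1}$.
The passage from Calabi-Yau varieties to their linear sections
through a marked point is the technique of Riedl and Yang \cite{RY}.
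It was applied to complete intersections in characteristic $p$
by Riedl and Woolf \cite{RW},
and Smith \cite{S} bounded covering gonalities of such varieties
by means of zero-cycles.
In our situation $Y$ is covered by its elliptic fibers,
so no bound on the genus of a single curve through
a general point can give the theorem.
We bound instead the number of parameters on which such a curve depends.
If there are too many, the group law of the Jacobian moves the generic point
of $Y$, up to rational equivalence, into a fixed divisor.
(Moving zero-cycles into a divisor by a dimension count
is an idea found in Voisin's work on K3 surfaces \cite{V}.)
By the argument of Bloch and Srinivas \cite{BS},
in the form with slopes used by Esnault \cite{E},
this cannot happen when the Artin-Mazur formal group of $Y$
is $p$-divisible.
No family of curves is differentiated in the proof of the lower bound.

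\heading{2. The cone of pointed surfaces}

\subhead{2.1.}{Pointed Weierstrass equations.}

For $n \geq 0$, let $\cV_n$ be the affine space over $k_0$
of tuples $A = (A_i)$ of polynomials in $n$ variables
with $\deg A_i \leq id$. Put
\[ \cP_n = \{ (A,x_0,y_0) : W_{A(0)}(x_0,y_0) = 0 \}. \]
Solving for $A_6(0)$ shows that $\cP_n$ is an affine space
of dimension $\dim \cV_n + 1$.
Its coordinates are $x_0$, $y_0$ and the remaining coefficients of $A$.
Give weight $j$ to the coefficient of a monomial of degree $j$,
and weight zero to $x_0$ and $y_0$.
The coordinates of weight zero are those of $\cP_0$,
the universal affine Weierstrass curve over $\cV_0 = \Aff^5$.
Translation gives an isomorphism
\begin{equation}\label{translate}
\{ (A,u,x,y) : W_{A(u)}(x,y) = 0 \} \simeq \Aff^n \times \cP_n,
\end{equation}
which sends $(A,u,x,y)$ to $(u, (A(u+\cdot),x,y))$.

Let $\Omega$ be an algebraically closed field over $k_0$.
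We say that a point $(A,x_0,y_0)$ of $\cP_1(\Omega)$
{\em carries a curve of genus $g$}
if there are a smooth connected projective curve $C$ of genus $g$
over $\Omega$, a point $c \in C(\Omega)$,
and functions $u,x,y \in \Omega(C)$ regular at $c$, such that
\[ u \notin \Omega, \qquad W_{A(u)}(x,y) = 0, \qquad
	(u,x,y)(c) = (0,x_0,y_0). \]
By spreading out and specializing these data, one sees that the property
depends only on the underlying point of the scheme $\cP_1$.

Let $G_0$ be the group of changes of Weierstrass coordinates
\[ (x,y) \mapsto (\mu^2x + r_1,\ \mu^3y + r_2x + r_3) \]
with constant coefficients.
It acts on $\cV_n$ and $\cP_n$,
since the new $A_i$ is an affine linear combination
of the $A_j$ with $j \leq i$.
Let $\Gm$ act by rescaling the variables, that is, through the weights.
The connected group $G = \Gm \times G_0$ acts on $\cP_1$
and preserves the property of carrying a curve of genus $g$.

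\subhead{2.2.}{The cone attached to a point of $E$.}

Until the end of Section 3, we fix a finite extension $L = k(C)$ of $k(t)$
of genus $g$ and a non-trivial point $P = (x,y) \in E(L)$.

\stmt{Lemma.}
{\em There is a $G$-stable irreducible closed subset $Z \subset \cP_1$
of codimension at most one, which dominates $\cV_1$,
contains the $L$-point $z = (a(t+\cdot),x,y)$,
and whose generic point carries a curve of genus $g$.}
\medskip

\pf
Let $\Omega$ be an algebraic closure of $L$
and $c \in C(\Omega)$ the tautological point.
The curve $C_\Omega$ and the functions $t - t(c), x, y$
show that $z$ carries a curve of genus $g$.
The coefficients of $a(t+\cdot)$ and those of $a$
generate the same field over $k_0(t)$.
So the former are algebraically independent,
and $z$ lies over the generic point of $\cV_1$.
Let $Z$ be the closure of $G \cdot z$.
It dominates $\cV_1$, so its codimension is at most one.
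Its generic point underlies $\gamma z$,
where $\gamma$ is a generic point of $G_\Omega$.
\qed

Thus either $Z = \cP_1$, or $Z$ is defined by an irreducible polynomial $F$
which is homogeneous of some weight $w \geq 0$.

\subhead{2.3.}{The case of weight zero.}

\stmt{Proposition.}
{\em If $Z$ is defined by a polynomial of weight zero, then $g \geq d-1$.}
\medskip

\pf
In this case $Z$ is the inverse image of a $G_0$-stable
irreducible hypersurface $Z_0 \subset \cP_0$.
The map $Z_0 \to \cV_0$ is dominant, hence generically finite.
Let $m$ be its separable degree.

(1) We first show that $m \geq 2$.
Let $b$ be a geometric generic point of $\cV_0$.
The inversion of the elliptic curve $W_b = 0$
is an element of $G_0$ fixing $b$.
If $m=1$, the unique point of $Z_0$ above $b$ therefore has order two.
So $Z_0$ is the irreducible hypersurface $2y_0 + b_1x_0 + b_3 = 0$.
This has three points above $b$ unless $p=2$.
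Hence $p=2$ and $P$ has order two, which was excluded.

Let $N$ be the normalization of $\cV_0$ in the separable closure
of $k_0(\cV_0)$ in $k_0(Z_0)$.
Let $B \subset \cV_0$ be the largest open subset
over which $N$ is \'etale, and $N_B$ its inverse image.
The scaling $(b_i) \mapsto (\mu^ib_i)$ comes from $G_0$,
so it lifts to $N$ and preserves $B$.
For a tuple $\alpha$ of polynomials with $\alpha(t) \in B(k(t))$,
the fiber of $N$ over $\alpha(t)$ is given by
an \'etale $k(t)$-algebra $R_\alpha$ of degree $m$.
The $L$-point $(a(t),x,y)$ lies over the generic point of $Z_0$,
and so gives a homomorphism of $k(t)$-algebras $R_a \to L$.
The genus does not decrease in a finite extension.
It therefore suffices to show that $R_a$ is a field of genus at least $d-1$.
For this we may enlarge $k$ and replace $a$ by any other generic tuple.

(2) Let $\cV'$ be the space of tuples $\beta$ with $\deg \beta_i \leq i$.
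We claim that $R_\beta$ is a field when $\beta$ is generic in $\cV'$.
Consider
\[ X = \{ (\beta,t,\nu) \in \cV' \times \Aff^1 \times N_B :
	\nu \text{ lies over } \beta(t) \}. \]
The scheme $X \times_{\cV'} X$ is \'etale over $\cV' \times \Aff^2$,
so its open subset $t_1 \neq t_2$ is dense.
The values of $\beta$ at two distinct points can be prescribed freely.
Hence this open subset is an affine space bundle over
$\{t_1 \neq t_2\} \times N_B \times N_B$, and is irreducible.
The generic fiber of $X \to \cV'$ is thus a smooth curve
with irreducible square.
It is then geometrically irreducible, which proves the claim.

(3) Let $C_1 \to \PP^1$ be the separable cover
with function field $R_\beta$.
Choose a separable map $\phi = \phi_1/\phi_2 : \PP^1 \to \PP^1$
of degree $d$ which has no branch point in common with it.
For instance, compose $t^d+t$ with a general automorphism of $\PP^1$.
The fiber product $C_2$ of the two maps is smooth.
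It is connected, being an ample divisor on $C_1 \times \PP^1$.
The Riemann-Hurwitz formula for $C_2 \to C_1$ reads
\[ 2g(C_2) - 2 = d\,(2g(C_1)-2) + m(2d-2), \]
so that $g(C_2) \geq (d-1)(m-1) \geq d-1$.
The tuple $\alpha_i = \phi_2^{\,i}\,\beta_i(\phi)$ belongs to $\cV_1(k)$.
Since the scaling lifts to $N$, we have $R_\alpha \simeq k(C_2)$.

(4) Choose $a' \in \cV_1(k)$ generic over the field of coefficients
of $\alpha$.
Then $\alpha + sa'$ is a generic tuple with coefficients in $k(s)$.
Pass to a finite extension of $k(s)$ over which the normal projective
model of $R_{\alpha+sa'}$ is smooth,
and let $O$ be the local ring of a place above $s=0$.
Let $\mathcal{C}$ be the normalization of $\PP^1_O$ in $R_{\alpha+sa'}$.
Above the generic point of the closed fiber of $\PP^1_O$
it is \'etale, with fiber the field $R_\alpha$.
Since $\mathcal{C}$ is normal, its closed fiber has no embedded points.
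That fiber is therefore integral and birational to $C_2$.
By flatness, the generic fiber is geometrically connected,
and its genus is the arithmetic genus of the closed fiber.
This is at least $g(C_2) \geq d-1$.
\qed

\heading{3. Zero-cycles on an elliptic Calabi-Yau variety}

From now on $n = d-1$, so that $n \geq 2$.
Let $K$ be an algebraic closure of $k_0(\cV_n)$
and $A \in \cV_n(K)$ the tautological tuple.
Homogenize $A_i$ to a form of degree $id$ in $T_0, \dots, T_n$,
where $T_0=0$ is the hyperplane at infinity.
Let
\[ \pi : Y \to \PP^n_K \]
be the projective Weierstrass model defined by these forms,
and put $D = \pi^{-1}\{T_0=0\}$.
Then $\dim Y = d$, $\pi_*\OO_Y = \OO$ and $R^1\pi_*\OO_Y = \OO(-d)$.

\subhead{3.1.}{Cohomology of $Y$.}

\stmt{Lemma.}
{\em The variety $Y$ is smooth,
$H^i(Y,\OO_Y)=0$ for $0<i<d$, and $H^d(Y,\OO_Y)$ has dimension one.
If $p>0$, the part of slope less than one
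of $H^d_{cris}(Y/W(K)) \otimes \QQ$ is non-zero.}
\medskip

\pf
The map $\pi$ is smooth along the zero section.
The complement of that section is covered by $n+1$ hypersurfaces
$W_A = 0$ in $\Aff^{n+2}$.
By varying $A_3, A_4, A_6$, we can add any affine linear function to $W_A$.
So a singularity at a given point of $\Aff^{n+2}$
imposes $n+3$ independent conditions on $A$,
and the generic member is smooth.
The Leray spectral sequence gives the stated vanishing, together with
\[ H^d(Y,\OO_Y) = H^n(\PP^n,\OO(-n-1)) = K \cdot (T_0 \cdots T_n)^{-1}. \]

Suppose $p>0$.
Frobenius acts on $R^1\pi_*\OO_Y$ by $\xi \mapsto {\rm Ha}(A)\,\xi^p$.
Here ${\rm Ha}$ is the Hasse invariant,
a polynomial in the Weierstrass coefficients satisfying
${\rm Ha}((\mu^ib_i)) = \mu^{p-1}{\rm Ha}(b)$ (\cite{KM}, \S 12.4).
Hence Frobenius multiplies the above generator
by the coefficient of $(T_0 \cdots T_n)^{p-1}$ in ${\rm Ha}(A)$.
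This coefficient is a polynomial function on $\cV_n$.
At the tuple $A_i = b_i\,(T_0 \cdots T_n)^i$ it equals ${\rm Ha}(b)$,
which is non-zero when $b$ defines an ordinary elliptic curve.
It is therefore non-zero at the generic tuple,
and Frobenius is bijective on $H^d(Y,\OO_Y)$.

Since $H^{d-1}(Y,\OO_Y)=0$, the Verschiebung $V$ gives exact sequences
\[ 0 \to H^d(Y,W_j\OO_Y) \to H^d(Y,W_{j+1}\OO_Y) \to H^d(Y,\OO_Y) \to 0. \]
It follows that $M = H^d(Y,W\OO_Y)$ is non-zero,
that $V$ is injective on $M$, and that Frobenius is bijective on $M$.
Their product is $p$, so $M$ has no $p$-torsion.
(As $M$ is the Cartier module of the Artin-Mazur formal group \cite{AM},
this says that the formal group is $p$-divisible.)
Finally, $M \otimes \QQ$ is the part of slope less than one
of the crystalline cohomology (\cite{I}, II.3.5).
\qed

\subhead{3.2.}{The generic point.}

Let $\Omega$ be an algebraic closure of $K(Y)$,
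and let $o = (u^0,x_0,y_0) \in Y(\Omega)$ be the tautological point,
with $u^0 \in \Omega^n$.
Chow groups are taken with rational coefficients,
so they inject under extension of the ground field.
We recall the argument of \cite{BS} and \cite{E} in the form that we need.

\stmt{Lemma.}
{\em The class of $o$ in $\CH_0(Y_\Omega)$
is not represented by a cycle supported on $D_\Omega$.}
\medskip

\pf
Suppose it is.
Taking a norm down to $K(Y)$ and spreading out,
we write the class of the diagonal of $Y \times Y$ as $\Gamma_1 + \Gamma_2$.
Here $\Gamma_1$ is supported on $Y \times D$,
and $\Gamma_2$ is supported on $D' \times Y$ for some divisor $D'$.
By \cite{dJ}, there is a smooth projective $\widetilde{D}$
of pure dimension $d-1$ mapping onto $D \cup D'$.
The cycles $\Gamma_1$ and $\Gamma_2$ lift to
$Y \times \widetilde{D}$ and $\widetilde{D} \times Y$.

Use rational crystalline cohomology if $p>0$.
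If $p=0$, embed $K$ in $\CC$ and use Betti cohomology.
The identity of $H^d(Y)$ is then a sum of two maps
which factor, as maps of isocrystals or of Hodge structures, through
\[ H^{d-2}(\widetilde{D})(-1) \qquad \text{and} \qquad H^d(\widetilde{D}). \]
If $p>0$, the slopes of $H^{d-2}(\widetilde{D})$ lie in $[0,d-2]$.
So both displayed spaces have slopes in $[1,d-1]$,
the second by Poincar\'e duality.
If $p=0$, neither has a component of type $(0,d)$.
In both cases this contradicts \S 3.1.
\qed

\subhead{3.3.}{Curves through the generic point.}

The next statement is the main step.

\stmt{Proposition.}
{\em Let $\Omega'$ be an algebraically closed extension of $\Omega$,
and $C'$ a smooth connected projective curve of genus $g$ over $\Omega'$.
Let $f : C' \to Y_{\Omega'}$ be a morphism with $f(c) = o$
for some $c \in C'(\Omega')$. Suppose that
\[ \pi \circ f = u^0 + uv, \]
where $u \in \Omega'(C')$ is non-constant
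and $v \in \Omega'^{\,n}$ is non-zero.
Then the field generated over $\Omega$ by the point $[v] \in \PP^{n-1}$
has transcendence degree less than $g$.}
\medskip

\pf
Assume that this transcendence degree is at least $g$.
Over an algebraically closed extension $\Omega''$ of $\Omega'$,
take independent generic points $q_0, \dots, q_g$ of $C'$.
The class of $q_0 + \dots + q_g - c$ is a generic point
of ${\rm Pic}^g(C')$.
Since ${\rm Sym}^g C' \to {\rm Pic}^g(C')$ is birational,
this class is represented by a divisor $q_{g+1} + \dots + q_{2g}$
in which each $q_j$ is a generic point of $C'$.
(If $g=0$, the divisor is empty.)
In particular $s_j = 1/u(q_j)$ is a well-defined element of $\Omega''$
for $0 \leq j \leq 2g$.
With $z_j = f(q_j)$, we have
\begin{equation}\label{relation}
[o] = [z_0] + \dots + [z_g] - [z_{g+1}] - \dots - [z_{2g}]
\end{equation}
in $\CH_0(Y_{\Omega''})$, and
\begin{equation}\label{base}
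\pi(z_j) = [\,s_j : s_ju^0 + v\,] \in \PP^n.
\end{equation}

Consider the point
\[ \xi = [\,v : s_0 : \dots : s_{2g}\,] \in \PP^{n+2g}(\Omega''). \]
The elements $s_0, \dots, s_g$ are algebraically independent
over $\Omega'$, and $v$ has coordinates in $\Omega'$.
By our assumption, the closure of $\xi$ in $\PP^{n+2g}_\Omega$
has dimension at least $g + (g+1)$.
It therefore meets the linear subspace
\[ \Lambda = \{ s_0 = \dots = s_{2g} = 0 \}, \]
which has codimension $2g+1$.

Let $Q$ be the closure of $(\xi,z_0,\dots,z_{2g})$
in $\PP^{n+2g}_\Omega \times Y_\Omega^{2g+1}$.
Since $Y$ is projective, $Q$ has an $\Omega$-point
$(\xi',z'_0,\dots,z'_{2g})$ with $\xi' \in \Lambda$.
The right side of (\ref{base}) is a rational map from $\PP^{n+2g}$
to $\PP^n$ defined over $\Omega$.
It is regular along $\Lambda$, because $v \neq 0$ there,
and it sends $\Lambda$ into $\{T_0=0\}$.
Hence every $z'_j$ lies on $D$.

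The relation (\ref{relation}) holds at the generic point of $Q$.
It then holds at every point of $Q$:
join the two by a chain of subvarieties, each of codimension one
in the preceding one, normalize,
and apply the specialization maps of \cite{F}, \S 20.3.
Thus $[o]$ is a combination of the $[z'_j]$, contrary to \S 3.2.
\qed

\subhead{3.4.}{The lower bound.}

\stmt{Theorem.}
{\em If $E(L)$ contains a non-trivial point,
then $L$ has genus $g \geq d-2$.}
\medskip

\pf
Let $Z$ be as in \S 2.2.
By \S 2.3, we may assume that $Z = \cP_1$,
or that $Z = \{F=0\}$ with $F$ of weight $w>0$.
Restriction to lines through the origin defines
\[ \rho : \cP_n \times (\Aff^n \setminus 0) \to \cP_1, \qquad
	((A',x',y'),v) \mapsto (u \mapsto A'(uv),\ x',\ y'). \]
For fixed $v \neq 0$ this is linear in the coordinates of \S 2.1.
It is also surjective, since a form of given degree
can take any value at $v$.
So $\rho^{-1}(Z)$ is an affine space bundle over
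$Z \times (\Aff^n \setminus 0)$.
In particular it is irreducible,
and its generic point maps to the generic point of $Z$.

By (\ref{translate}), the point
$\zeta = (A(u^0+\cdot),x_0,y_0) \in \cP_n(\Omega)$
lies over the generic point of $\cP_n$.
The fiber of $\rho^{-1}(Z)$ over $\zeta$
is either all of $\Aff^n_\Omega \setminus 0$,
or the zero set in it of $F(\rho(\zeta,v))$,
which is a form of degree $w>0$ in $v$.
As $n \geq 2$, this fiber is a non-empty cone
whose components have dimension at least $n-1$.

Let $v \in \Omega'^{\,n}$ be a geometric generic point of a component.
Then $[v]$ has transcendence degree at least $n-2$ over $\Omega$.
Moreover $(\zeta,v)$ lies over the generic point of $\rho^{-1}(Z)$,
so $\rho(\zeta,v)$ carries a curve of genus $g$.
If $(C',c,u,x,y)$ are the corresponding data,
then $(u^0+uv,x,y)$ extends to a morphism $f : C' \to Y_{\Omega'}$
with $f(c)=o$.
Now \S 3.3 gives $g > n-2 = d-3$.
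\qed

\heading{4. Sharpness}

The following completes the proof of the theorem of Section 1.

\stmt{Proposition.}
{\em The curve $E$ has a non-trivial point
over a quadratic extension of $k(t)$ of genus $d-2$.}
\medskip

\pf
We look for polynomials $x, \eta, h, e_1, e_2$ in $t$,
of degrees at most $2d$, $3d$, $2d+1$, $d-1$, $2d-2$ respectively,
such that
\[ W_a(x, \eta + h\theta) = h^2(\theta^2 + e_1\theta - e_2) \]
identically in $\theta$. This amounts to
\begin{eqnarray*}
a_3 &=& he_1 - 2\eta - a_1x, \\
a_6 &=& h^2e_2 + \eta^2 + a_1x\eta + a_3\eta - x^3 - a_2x^2 - a_4x.
\end{eqnarray*}
These formulas define a morphism from the affine space of tuples
$(a_1,a_2,a_4,x,\eta,h,e_1,e_2)$ to $\cV_1$.
Consider the point
\[ a_1 = a_2 = x = \eta = e_2 = 0, \qquad a_4 = e_1 = 1,
	\qquad h = t^{2d+1}. \]
With $a_1,a_2,a_4$ held fixed, the differential there is
\begin{eqnarray*}
\delta a_3 &=& \delta h + t^{2d+1}\delta e_1 - 2\,\delta\eta, \\
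\delta a_6 &=& -\delta x + t^{2d+1}\delta\eta + t^{4d+2}\delta e_2.
\end{eqnarray*}
Any $\delta a_6$ of degree at most $6d$ is reached
by a choice of $\delta x, \delta\eta, \delta e_2$.
Any $\delta a_3$ of degree at most $3d$ is then reached
by a choice of $\delta h, \delta e_1$.
So the morphism is smooth at this point, hence dominant,
and the equations have a solution over $k$ for our generic tuple $a$.

Let $L$ be generated over $k(t)$ by a root $\theta$ of
$\theta^2 + e_1\theta = e_2$.
This equation defines a double cover of $\PP^1$
with algebra $\OO \oplus \OO(1-d)$, so $L$ has genus at most $d-2$.
The point $(x,\eta+h\theta) \in E(L)$ is not the origin.
If $p=2$ it does not have order two,
because $a_3/a_1$ is not a polynomial.
By \S 3.4, the genus of $L$ is exactly $d-2$.
This is positive, so $L$ is quadratic over $k(t)$.
\qed

\heading{5. Remarks}

\noindent{\bf 5.1.}
The hypothesis $d \geq 3$ is needed to exclude rational curves.
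For $d=2$ the surface $S$ is a K3 surface,
and the construction of Section 4 gives a non-trivial point
over a field of genus zero.
\medskip

\noindent{\bf 5.2.}
In characteristic $p$, the non-vanishing of $H^d(Y,\OO_Y)$
would not be enough in \S 3.2,
because the decomposition of the diagonal may have $p$ in its denominators.
It is the absence of $p$-torsion in the Cartier module
that lets us ignore all inseparable degrees.
\medskip

\noindent{\bf 5.3.}
The proof uses the algebraic independence of the coefficients of $E$.
It therefore gives no example over $\QQ(t)$ or $\overline{\QQ}(t)$,
and we make no claim about those fields.

\end{document}
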